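# Short proofs for partial shuffles by lazy swaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janzer, Johnson and Leader proved three theorems about shuffling $n$ cards by independent lazy swaps. Making one prescribed pair of cards uniform takes exactly $2n-3$ swaps. Making every card uniform takes $\frac12 n\log_2 n+O(n)$ swaps. Making every pair uniform takes $O(n\log^2 n)$ swaps. We give short, self-contained proofs of all three. Our method also improves the last bound to the optimal $O(n\log n)$, which answers one of their questions.

## 1. Introduction

For each $i\in[n]$, card $i$ starts in position $i$. A *swap* $(a,b,p)$ exchanges the cards in two distinct positions $a,b$ with probability $p$, and otherwise does nothing. A *network* is a sequence of independent swaps, and its *length* is the number of swaps. A tuple of $k$ distinct cards is *uniform* if its positions are uniformly distributed over the ordered $k$-tuples of distinct positions.

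Let $U_k(n)$ be the least length of a network that makes the tuple $(1,\dots,k)$ uniform. A *strong $k$-shuffle* is a network that makes every $k$-tuple uniform, and $V_k(n)$ is the least length of one. (This is $U_k^{\mathrm{all}}(n)$ in [7].) A strong 2-shuffle is also a strong 1-shuffle. Logarithms are to base 2.

### Previous results

The problem for the whole deck was raised by Fitzsimons [2] and by Angel and Holroyd [1]. Groenland, Johnston, Radcliffe and Scott [3, 4] studied $U_k(n)$, proved $U_2(n)\ge\lceil 3n/2\rceil-2$, and conjectured Theorem A below. Janzer, Johnson and Leader proved the following [7, Theorems 1.3–1.5].

**Theorem A.** *For $n\ge2$, we have $U_2(n)=2n-3$.*

**Theorem B.** *For $n\ge1$, we have $\frac12n\log n\le V_1(n)\le\frac12n\log n+2n$. The lower bound is attained when $n$ is a power of 2.*

**Theorem C.** *We have $V_2(n)=O(n\log^2n)$.*

To my knowledge, these are the best previous bounds, and [7] contains the only previous proofs. For networks in which every $p$ equals $1/2$, the power-of-2 case of Theorem B was proved earlier by Shi, Li, Johansson and Johansson [9], in the language of gossip algorithms.

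### What is new

We prove all three theorems in full, without using any result from the cited papers.

* **Theorem A (Section 2).** The proof in [7] computes, entry by entry, how a swap changes the matrix of joint probabilities. It then controls a potential made of rank and support size. We replace this by one test function and the fact that a constant factors out of an expectation. The lower bound needs no matrices and no calculation with swap probabilities.

* **Theorem B (Section 3).** The lower bound in [7] tracks the heaviest transversal of a matrix. We replace this by a double count, which gives the slightly stronger bound $\frac12n\lceil\log n\rceil$. For the upper bound we keep the construction of [7] and shorten its verification.

* **Theorem C (Section 4).** The proof in [7] uses auxiliary "nice division shuffles", two nested recursions, and explicit probability calculations leading to a quadratic equation. We instead show that an error of rank one can always be cancelled by running a network twice with one swap in between. Shuffling the rows and then the columns of a grid leaves such an error.

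The same cancellation gives the following result, which answers Question 4.3 of [7].

**Theorem D.** *For $n\ge2$, we have $\frac12n\lceil\log n\rceil\le V_2(n)\le25\,n\log n$.*

**Sources of ideas.** The count of first arrivals in Section 2 appears in [4, 7], and our linear conditions there are dual to the rank-one updates in [7]. The double count in Section 3 extends the argument of [9] to arbitrary probabilities. Lemma 1 is the classical transfer argument from majorization [5], also used in [7, Lemma 3.2]. Row-and-column shuffles appear in [3, 6]. Section 5 draws on the standard pairwise independence of affine maps over a finite field; see [8].

## 2. One pair: proof of Theorem A

**Upper bound.** This is the usual construction. The swaps $(1,j,1/j)$, for $j=n,n-1,\dots,2$, make card 1 uniform. Suppose that cards $2,\dots,k$ were first made uniform within positions $2,\dots,n$. Then, given the outcomes of these $n-1$ swaps, they end uniform within the positions not holding card 1. Hence $U_k(n)\le U_{k-1}(n-1)+n-1$, where $U_0=0$. In particular,
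$$U_2(n)\le2n-3\qquad\text{and}\qquad U_n(n)\le\binom n2. \tag{1}$$

**Lower bound.** Suppose that the swaps $(a_t,b_t,p_t)$, $1\le t\le\ell$, make the pair $(1,2)$ uniform, and that $\ell\le2n-4$. Let $X_t,Y_t$ be the positions of these two cards after $t$ swaps. Call swap $t$ *shared* if $\{X_{t-1},Y_{t-1}\}=\{a_t,b_t\}$ with positive probability.

For each position $v\ge3$, consider the first swap that can bring one of the two cards to $v$. It joins $v$ to a position that was already reachable. These $n-2$ swaps are therefore distinct, and none is shared. So at most $n-2$ swaps are shared.

For $f:[n]\to\mathbb R$, let $f_t(x)$ be the expected value of $f$ at the final position of the card that occupies $x$ after $t$ swaps. This is linear in $f$. Choose $f\ne0$ such that
$$\sum_x f(x)=0\qquad\text{and}\qquad f_t(a_t)=f_t(b_t)\ \text{ for every shared swap }t.$$
This is possible because there are at most $n-1$ homogeneous linear equations in $n$ unknowns.

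Given $X_{t-1}$ and $Y_{t-1}$, at least one of $f_t(X_t)$ and $f_t(Y_t)$ is constant: either swap $t$ misses one of the two cards, or it is shared and $f_t(a_t)=f_t(b_t)$. So the conditional expectation of their product factors:
$$\mathbb E\big[f_t(X_t)f_t(Y_t)\mid X_{t-1},Y_{t-1}\big]=f_{t-1}(X_{t-1})\,f_{t-1}(Y_{t-1}).$$
It follows that $\mathbb E[f(X_\ell)f(Y_\ell)]=f_0(1)f_0(2)$. This is zero, since $X_\ell$ is uniform and so $f_0(1)=\mathbb Ef(X_\ell)=0$. But the pair is uniform, so
$$\mathbb E[f(X_\ell)f(Y_\ell)]=\frac{\big(\sum_x f(x)\big)^2-\sum_x f(x)^2}{n(n-1)}<0,$$
a contradiction. ∎

## 3. Every card: proof of Theorem B

**Lower bound.** Take a strong 1-shuffle of length $\ell$, and choose for each swap an outcome of probability at least $1/2$. In the run with these outcomes, suppose that card $i$ meets $d_i$ swaps. Here a card meets a swap if it occupies one of the swap's two positions at that time. Thus $\sum_i d_i=2\ell$.

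Whenever these $d_i$ swaps have their chosen outcomes, card $i$ follows the same route and ends in the same position. Therefore $2^{-d_i}\le1/n$, so $d_i\ge\lceil\log n\rceil$. Summing gives $\ell\ge\frac12n\lceil\log n\rceil$.

**Upper bound.** For $n=2^d$, identify the positions with $\mathbb F_2^d$, with standard basis $e_1,\dots,e_d$. The *cube network* has $d$ layers, and layer $i$ applies a swap of probability $1/2$ to each pair $\{x,x+e_i\}$. This replaces the $i$th coordinate of any given card by a fresh uniform bit. So the cube network is a strong 1-shuffle of length $\frac12n\log n$.

For other $n$ we use the following lemma.

**Lemma 1 (levelling).** *Let $A,D$ be nonempty sets partitioning $[n]$. There is a network of length at most $n-1$ that takes a card distributed uniformly on $A$, or uniformly on $D$, to a uniform position in $[n]$.*

*Proof.* Let $u,u_A,u_D\in\mathbb R^n$ be the uniform distributions on $[n],A,D$. Swaps act linearly on one-card distributions, and hence on $\mathbb R^n$. They fix $u$ and preserve the sum of the coordinates.

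Start with $w=u_A-u$, which has sum zero. While $w\ne0$, choose $w_a>0>w_b$ and apply the swap $(a,b,p)$ with $(1-p)w_a+pw_b=0$. Each step shrinks the support of $w$, and the support never has size one. So at most $n-1$ swaps send $u_A-u$ to zero. They also send its scalar multiple $u_D-u$ to zero. ∎

If $n$ is not a power of 2, write $n=N+r$, where $N$ is a power of 2 and $0<r<N$. Apply strong 1-shuffles to the first $N$ positions and to the last $r$ positions, and then level. By induction,
$$V_1(n)\le\tfrac12N\log N+\big(\tfrac12r\log r+2r\big)+n-1\le\tfrac12n\log n+2n,$$
since $2r\le n$. This proves Theorem B. ∎

## 4. Every pair: proof of Theorem C

From now on we allow fixed permutations inside networks at no cost. This does not change $V_2(n)$. Indeed, a fixed permutation can be postponed to the end by relabelling the later swaps, and deleting a final fixed permutation from a strong shuffle leaves a strong shuffle.

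The *pair matrix* $M$ of a random permutation is its transition matrix on ordered pairs of distinct positions. Its row $(i,j)$ is the *output law* of the cards $i,j$. Performing independent permutations in succession multiplies their pair matrices from left to right.

Let $J$ be the pair matrix of a uniform permutation, so that all entries of $J$ are equal. Then $MJ=JM=J$. Call $M-J$ the *error*. A network is a strong 2-shuffle exactly when its error is zero. Since each row of $J=JM$ is the average of the rows of $M$, we have:
$$\text{if there are at most two distinct output laws, the error has rank at most one.} \tag{2}$$

**Lemma 2 (cancellation).** *If a network of length $\ell$ on $n$ positions has error of rank at most one, then $V_2(n)\le2\ell+1$.*

*Proof.* We may assume that $M-J=\alpha\beta^{\mathsf T}\ne0$ for column vectors $\alpha,\beta$. For any pair matrix $X$,
$$MXM-J=(M-J)X(M-J)=\varphi(X)\,(M-J),\qquad\text{where }\varphi(X)=\beta^{\mathsf T}X\alpha.$$
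So it suffices to find a network of length at most one whose pair matrix $X$ has $\varphi(X)=0$.

Taking $X=J$ shows that $\varphi(J)=0$. Hence the values of $\varphi$ on fixed permutations average to zero. If one of these values is zero, we are done. Otherwise both signs occur. Since transpositions generate the symmetric group, there are a permutation $\pi$ and a transposition $(a\;b)$ such that "$\pi$" and "$\pi$, then $(a\;b)$" give opposite signs. By linearity, $\varphi$ vanishes on "$\pi$, then the swap $(a,b,p)$" for some $p\in(0,1)$. ∎

**Lemma 3 (grid).** *For $a,b\ge2$, we have $V_2(ab)\le2aV_2(b)+2bV_2(a)+1$.*

*Proof.* Arrange the positions in an $a\times b$ grid. Apply a strong 2-shuffle to each row, and then to each column.

Consider the columns occupied by two cards after the row step. They form a uniform pair of distinct columns if the cards started in the same row. Otherwise they are independent and uniform. The law of the result of the column step depends only on these two columns. So there are at most two output laws, and (2) and Lemma 2 apply. ∎

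The grid will handle powers of 2. The next lemma fills the gaps between them.

**Lemma 4 (intermediate sizes).** *If $2\le N\le n\le2N$, then $V_2(n)\le4V_2(N)+2n$.*

*Proof.* Assume $r=n-N>0$. Let $A$ be the first $N$ positions, $D$ the last $r$ positions, and $B\supseteq D$ the last $N$ positions. Write $J_S$ for the pair matrix of a uniform permutation of $S$ that fixes all other positions. Any strong 2-shuffle of $S$ has this pair matrix. Let $L$ be the pair matrix of the network in Lemma 1.

First consider $K=J_DJ_AL$. Row $(i,j)$ of $K-J$ depends only on which of $A,D$ contain $i$ and $j$. Call these rows $E_{AA},E_{AD},E_{DA},E_{DD}$, where the last exists only if $r\ge2$.

By Lemma 1, $K$ makes every single card uniform. A uniform card, together with an independently and uniformly chosen other card, forms a uniform pair. So the rows of $K-J$ sum to zero when one index is fixed and the other varies:
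$$(N-1)E_{AA}+rE_{AD}=0,\qquad (N-1)E_{AA}+rE_{DA}=0,\qquad NE_{DA}+(r-1)E_{DD}=0.$$
Thus all rows are multiples of $E_{AA}$, and $K-J$ has rank at most one.

Now apply a strong 2-shuffle to $B$, then one to $A$, and then level. This takes at most $2V_2(N)+n-1$ swaps. Since $J_B=J_BJ_D$, the error is $J_BJ_AL-J=J_B(K-J)$, which has rank at most one. Lemma 2 finishes the proof. ∎

*Proof of Theorem C.* Put $g(d)=V_2(2^d)/2^d$. Then $g(1)=1/2$, and Lemma 3 gives
$$g(d)\le2g(\lfloor d/2\rfloor)+2g(\lceil d/2\rceil)+1\qquad(d\ge2).$$
Induction on $s$ gives $g(d)\le2\cdot4^s-1$ for $1\le d\le2^s$. Hence $g(d)\le8d^2$. This proves the theorem for powers of 2, and one application of Lemma 4 proves it for all $n$. ∎

## 5. The optimal order: proof of Theorem D

Theorems A–C are now proved. To remove the extra logarithm, we replace the recursive shuffles in the grid by cheaper networks that are only required to work on average over the rows or columns.

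Let $F$ be the field with $m=2^d\ge2$ elements, let $F^*=F\setminus\{0\}$, and put $N=m^2$. For $c\in F^*$, let $Q_c$ be the cube network on $F$ followed by the fixed permutation $x\mapsto cx$. Let $Q_0$ be a network of length at most $\binom m2$ that permutes $F$ uniformly, as given by (1). These networks have two properties.

**(i)** Each $Q_c$ is a strong 1-shuffle.

**(ii)** If $c$ is uniform on $F$, then for any two fixed distinct cards, the difference of their final positions under $Q_c$ is uniform on $F^*$.

Property (ii) is clear conditional on $c=0$. Conditional on $c\ne0$, a nonzero difference is multiplied by an independent uniform element of $F^*$.

Take $F^2$ as the set of positions, with $(x,y)$ in column $x$ and row $y$. Apply $Q_y$ to row $y$ for every $y$, and then $Q_x$ to column $x$ for every $x$. Let $G$ be the pair matrix of this network. Let $T$ be the pair matrix of a uniformly random translation of $F^2$.

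**Claim 1.** *The matrix $TGT-J$ has rank at most one.*

*Proof.* Because of the final translation, the output law of two cards is determined by the law of the difference of their positions. There are two cases.

*The cards start in the same row.* After the first translation, this row is uniform and independent of their columns. By (ii), the row step makes their horizontal difference uniform on $F^*$. They now lie in different columns. By (i), the final difference is uniform on $F^*\times F$.

*The cards start in different rows.* Condition on the first translation. By (i), the row step puts them in independent uniform columns. With probability $1-1/m$ these columns differ, and the final difference is again uniform on $F^*\times F$. With probability $1/m$ they coincide. The common column is then uniform, so by (ii) the final difference is uniform on $\{0\}\times F^*$.

Thus there are only two output laws, and (2) applies. ∎

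We do not need to implement the random translations, because a cube network absorbs them. Let $H$ be the pair matrix of the cube network on $F^2\cong\mathbb F_2^{2d}$.

**Claim 2.** *We have $HT=TH=H$.*

*Proof.* Translation by $e_i$ permutes the swaps within each layer, so it commutes with the pair matrix of each layer. Composing it with layer $i$ reverses the outcome of every swap in that layer, which leaves the law of the layer unchanged. Hence $H$ absorbs translation by each $e_i$ on either side, and therefore absorbs every translation. ∎

By the two claims, $HGH-J=H(TGT-J)H$ has rank at most one. The network with pair matrix $HGH$ has length at most
$$N\log N+2\left(m\cdot\tfrac12m\log m+\binom m2\right)=\tfrac32N\log N+N-m.$$
Lemma 2 now gives
$$V_2(N)\le3N\log N+2N\qquad\text{for }N=4,16,64,\dots$$

For general $n\ge4$, choose such an $N$ with $N\le n<4N$. If $n\le2N$, Lemma 4 gives $V_2(n)\le12n\log n+10n$. If $n>2N$, two applications of Lemma 4 give
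$$V_2(n)\le16V_2(N)+16N+2n\le48N\log(2N)+2n\le24n\log n+2n.$$
Both bounds are at most $25n\log n$. The cases $n=2,3$ follow from (1). Finally, $V_2(n)\ge V_1(n)\ge\frac12n\lceil\log n\rceil$ by Section 3. This proves Theorem D. ∎
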